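\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}

\title{{\bf Isolated real zeros of sums of squares}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomials of degree at most $k$ in $\ell$ variables have at most $k^\ell$ isolated common complex zeros. Ottaviani and Shapiro conjectured the same bound for isolated real zeros, that is, for the isolated zeros of a sum of squares of degree $2k$. This was known for two variables. We decide the conjecture for every number of variables: it holds for all $k$ if and only if $\ell\leq 3$. The answer is the same in the setting of Choi, Lam and Reznick, where the whole real zero set must be finite. In four variables we construct finite zero sets with $(5/4-o(1))k^4$ points. For each fixed $k\geq 2$, the conjectured bound fails by a factor exponential in $\ell$. The upper bound counts singular points on the components of a complete intersection curve. The lower bounds use fiber products of plane curves.
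\end{abstract}

\section{Introduction}

The real zeros of a sum of squares $f_1^2+\cdots+f_r^2$ are the common real zeros of $f_1,\ldots,f_r$. They are the minimizers in a polynomial optimization problem with an exact sum of squares certificate. When the $f_i$ are forms of degree $k$, they are also the real rank one tensors in a linear space of symmetric tensors of order $k$. In both settings one would like to know how many there can be.

\begin{definition}\label{def:numbers}
Let $N(\ell,k)$ be the largest number of isolated points in the real zero set of a family of polynomials of degree at most $k$ in $\RR[x_1,\ldots,x_\ell]$. Let $F(\ell,k)$ be the largest size of a \emph{finite} subset of $\PP^\ell_\RR$ that is the real zero set of a family of real forms of degree at most $k$.
\end{definition}

A form can be replaced by its products with all monomials of a given degree. Hence $F(\ell,k)$ is the largest finite number of projective real zeros of a sum of squares of degree $2k$ in $\ell+1$ variables. This number was introduced by Choi, Lam and Reznick~\cite{CLR}, who call it $B'_{\ell+1,2k}$. We have
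\begin{equation}\label{eq:known}
k^\ell\;\leq\; F(\ell,k)\;\leq\; N(\ell,k)\;\leq\; k(2k-1)^{\ell-1}.
\end{equation}
The first inequality comes from the grid $\{1,\ldots,k\}^\ell$. The second holds because a finite set misses some hyperplane. The third is Milnor's bound~\cite{Milnor}. For two variables the grid is optimal.

\begin{theorem}[{\cite{CLR}}]
For all $k\geq1$, we have $F(2,k)=k^2$.
\end{theorem}

\begin{conjecture}[{Ottaviani and Shapiro, see~\cite[Section III, Conjecture 4]{Shapiro}}]\label{conj}
For all $\ell$ and $k$, we have $N(\ell,k)=k^\ell$.
\end{conjecture}

B\'ezout's theorem does not imply the conjecture, since an isolated real zero may lie on a positive-dimensional set of complex zeros. For equations of unequal degrees, it is classical that the number of isolated real zeros can exceed the product of the degrees, see~\cite[Chapter 13]{Fulton} and~\cite{BB}. Those examples have far fewer than $k^\ell$ zeros, where $k$ is the largest degree. We have an unconfirmed recollection of an informal announcement, in 2026, of a counterexample with $(\ell,k)=(10,2)$ and $1152$ zeros. We therefore claim no priority for the bare existence of a counterexample. Apart from this, we know of no $\ell\geq3$ for which the conjecture had been decided.

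The aim of this paper is to decide it for every $\ell$.

\begin{theorem}\label{thm:main}
Fix $\ell\geq1$. The following are equivalent:
\begin{enumerate}
\item $N(\ell,k)=k^\ell$ for all $k$;
\item $F(\ell,k)=k^\ell$ for all $k$;
\item $\ell\leq3$.
\end{enumerate}
\end{theorem}

The theorem has a positive half and a negative half. We start with the positive one.

\begin{theorem}\label{thm:three}
Any family of real polynomials of degree at most $k$ in three variables has at most $k^3$ isolated common real zeros.
\end{theorem}

Our second result gives three constructions that beat the grid.

\begin{theorem}\label{thm:lower}
\mbox{}
\begin{enumerate}
\item If $k\geq3$ and $1\leq s\leq \ell/2$, then
$$N(\ell,k)\geq \binom{\ell-s}{s}\binom{k-1}{2}^{s}k^{\ell-2s}.$$
\item If $\ell\geq3$ is fixed and $k\to\infty$, then
$$F(\ell,k)\geq\Big(\frac{2\ell-3}{4}-o(1)\Big)k^\ell.$$
\item If $k$ is even and $\ell\geq5$, then
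$$F(\ell,k)\geq\frac{3(\ell-2)}{16}\,k^\ell.$$
\end{enumerate}
\end{theorem}

\begin{example}
Let $\ell=4$. Part 1 with $s=1$ gives $\frac32k^2(k-1)(k-2)$ isolated zeros, which is more than $k^4$ for every $k\geq9$. For $k=9$, the two numbers are $6804$ and $6561$. Part 2 gives finite zero sets with $(5/4-o(1))k^4$ points.
\end{example}

\begin{example}\label{ex:288}
Let $L_i=t_1\cos(\pi i/3)+t_2\sin(\pi i/3)$. The quartic
$$\big(t_1^2+t_2^2-t_0^2\big)^2+\sum_{i=1}^6\Big(y_i^2-(t_0-L_i)\big(\tfrac{\sqrt3}{2}t_0-L_i\big)\Big)^2$$
has exactly $288$ zeros in $\PP^8_\RR$, while $2^8=256$. We verify this in Section~\ref{sec:quadrics}.
\end{example}

The gap to the conjectured value grows exponentially in every degree $k\geq2$.

\begin{corollary}\label{cor:growth}
If $k\geq3$, then
$$N(\ell,k)\geq\frac1\ell\left(\frac{k+\sqrt{3k^2-6k+4}}{2}\right)^{\ell-1}k.$$
If $k$ is even, then $F(\ell,k)\geq(9/8)^{\lfloor\ell/8\rfloor}k^\ell$. Moreover, Conjecture~\ref{conj} fails for all $k\geq2$ and $\ell\geq11$.
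\end{corollary}

The base of the exponential in the first bound exceeds $k$, and is asymptotic to $\frac{1+\sqrt3}{2}k$.

The question for quadrics arises in the work of Wang and Seigal~\cite{WS} on independent component analysis, continued in~\cite{RSW}. They study the real rank one matrices in a linear space by comparing the real and complex solutions of a system of quadrics. To control the real solutions, they add one variable and one quadric at a time, so that each earlier solution has two real lifts or none~\cite[proof of Theorem 4.3]{WS}. We apply a similar step to a curve of solutions instead of a finite set, and we replace the quadric by a plane curve of degree $k$. Each new variable then multiplies the points created by the other variables by $k$, and also creates isolated points of its own. In $\ell$ variables there are $\ell-1$ such steps, each worth about $k^\ell/2$ points. This explains why the bound first fails at $\ell=4$.

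Three further ingredients have precedents. Our plane curves are rational Harnack curves, as studied by Kenyon and Okounkov~\cite{KO}; plane curves with finitely many real points are studied in~\cite{BDIM}. We separate their isolated points from their arcs by approximating an amoeba, in the spirit of~\cite{Purbhoo}. The upper bound uses a form of deflation, see~\cite{LVZ}. We prove what we need in each case.

Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:three}. The plane curves are built in Section~\ref{sec:plane} and combined in Section~\ref{sec:fiber}, which proves parts 1 and 2 of Theorem~\ref{thm:lower} and Theorem~\ref{thm:main}. Section~\ref{sec:quadrics} treats quadrics, proves Corollary~\ref{cor:growth}, and records a consequence for identifiability.

\section{The bound in three variables}\label{sec:three}

This section proves Theorem~\ref{thm:three}. Let $S=\RR[x_1,x_2,x_3]$. If $P\subset S$ is a prime of height two, its complex zero set $V(P)\subset\CC^3$ is an irreducible curve or a pair of conjugate irreducible curves. A polynomial in $S\setminus P$ vanishes identically on no component of $V(P)$. We use three standard forms of B\'ezout's theorem, see~\cite[Chapters 8 and 12]{Fulton}.

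\begin{itemize}
\item[(B1)] Let $f,g\in S$ be coprime, of degree at most $k$. For each minimal prime $P$ of $(f,g)$, let $m_P$ be the length of $S_P/(f,g)$. Then $\sum_P m_P\deg V(P)\leq k^2$.
\item[(B2)] Let $W\subset\CC^3$ be a reduced curve, and let $h$ be a polynomial that vanishes identically on no component of $W$. Then the sum of the multiplicities of $W$ at the zeros of $h$ is at most $\deg h\cdot\deg W$.
\item[(B3)] Three polynomials of degree at most $d$ have at most $d^3$ isolated common zeros in $\CC^3$.
\end{itemize}

\subsection{Singular points of curves}

An isolated real point of a curve is singular. The next result bounds the number of singular points of one component of a complete intersection, which need not be reduced.

\begin{proposition}\label{prop:singular}
Let $f,g\in S$ be coprime, of degree at most $k$, where $k\geq2$. Let $P$ be a minimal prime of $(f,g)$. Then the reduced curve $W=V(P)$ has at most $m_P(k-1)\deg W$ singular points.
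\end{proposition}

\begin{proof}
Write $m=m_P$. The ring $\Ocal=S_P$ is regular local of dimension two. Let $\mfrak$ be its maximal ideal.

Choose a non-zero $a\in P$ of least degree, so that $\deg a\leq k$. Some partial derivative of $a$ is non-zero, and it is not in $P$, by minimality. Derivations send $\mfrak^2$ into $\mfrak$, so $a\notin\mfrak^2$. Hence $\Ocal/(a)$ is a discrete valuation ring. Denote its valuation by $v$, and choose $\pi\in P$ with $(a,\pi)\Ocal=\mfrak$.

At a general point of $W$, the curve is smooth and its ideal is generated by $a$ and $\pi$. So some $2\times2$ minor of the Jacobian matrix of $(a,\pi)$ is not in $P$. That is, there are indices $i,j$ such that the derivation
$$D=(\partial_ia)\,\partial_j-(\partial_ja)\,\partial_i$$
satisfies $D\pi\notin P$. It also satisfies $Da=0$, and it raises degrees by at most $k-2$. In particular, $D$ acts on $\Ocal/(a)$. For a unit $u$ and $n\geq1$, we have
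$$D(u\pi^n)=nu\pi^{n-1}D\pi+\pi^nDu.$$
Hence $D$ lowers every finite positive valuation by exactly one.

Let $\mu=\min\{v(f),v(g)\}$. It is the length of $\Ocal/(a,f,g)$, so $1\leq\mu\leq m$. Suppose without loss of generality that $v(f)=\mu$. Set $h=D^{\mu-1}f$ and $\Delta=Dh$. Then $h\in P$ and $\Delta\notin P$, and
$$\deg\Delta\leq k+m(k-2)\leq 2m(k-1).$$
The polynomial $\Delta$ is a $2\times2$ minor of the Jacobian matrix of $(a,h)$. Near a point of $W$ where $\Delta\neq0$, the set $V(a,h)$ is a smooth curve that contains $W$, so $W$ is smooth there. Thus $\Delta$ vanishes at every singular point of $W$. Each such point has multiplicity at least two, and the result follows from (B2).
\end{proof}

\subsection{Counting the isolated zeros}

We treat a common factor of the equations separately.

\begin{lemma}\label{lem:one}
A polynomial $h\in S$ of degree $e\geq1$ has at most $(e-1)^3$ isolated real zeros.
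\end{lemma}

\begin{proof}
Take finitely many isolated zeros, and surround them by disjoint closed balls that contain no other zero. A punctured ball is connected, so $h$ has constant sign on it. For all small $c\in\RR^3$, the function $h(x)-c\cdot x$ therefore has an extremum in the interior of each ball. By Sard's theorem, we can take $c$ to be a regular value of $\nabla h:\RR^3\to\RR^3$. The real solutions of $\nabla h=c$ are then non-degenerate, hence isolated in $\CC^3$. There are at most $(e-1)^3$ of them, by (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $Z$ be the real zero set of non-zero polynomials $f_1,\ldots,f_r$ of degree at most $k$. The statement is clear for $k\leq1$, so let $k\geq2$.

Suppose first that the $f_i$ have no common factor. Put $f=f_1$. For each irreducible factor of $f$, the linear combinations of the $f_i$ that it divides form a proper subspace of their span. Hence some linear combination $g$ is coprime to $f$. Every point of $Z$ lies on a curve $W=V(P)$, where $P$ is a minimal prime of $(f,g)$. We claim that $W$ contains at most $k\,m_P\deg W$ isolated points of $Z$.

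If some $f_i$ is not in $P$, then $W$ contains at most $k\deg W$ points of $Z$, by (B2). Otherwise, all real points of $W$ lie in $Z$. A smooth real point of $W$ lies on an arc of real points of $W$, by the implicit function theorem. So the isolated points of $Z$ on $W$ are singular points of $W$, and Proposition~\ref{prop:singular} proves the claim. Summing over $P$ and using (B1) gives at most $k^3$ isolated points.

Now suppose that the $f_i$ have a greatest common divisor $h$ of degree $e\geq1$. An isolated point of $Z$ is an isolated real zero of $h$ or of the family $f_1/h,\ldots,f_r/h$. By Lemma~\ref{lem:one} and the first case, there are at most $(e-1)^3+(k-e)^3\leq k^3$ such points.
\end{proof}

\section{Plane curves with many isolated points}\label{sec:plane}

Our constructions use a plane curve with many isolated real points that meets one line only in real points. We build the curve in Section~\ref{sec:curve}. In Section~\ref{sec:separate} we separate most of its isolated points from the rest of its real locus, using a form of bounded degree.

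\subsection{The curve}\label{sec:curve}

\begin{proposition}\label{prop:curve}
Let $k\geq3$. There is a real form $b(X_0,X_1,X_2)$ of degree $k$ with the following properties.
\begin{enumerate}
\item The polynomial $b(0,1,X_2)$ has $k$ distinct real roots.
\item The zero set of $b$ in $\PP^2_\RR$ is the disjoint union of a compact set $\Gamma$ and a finite set $E$. The set $E$ has at least $\binom{k-1}{2}$ points, none of them on the line $X_0=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq\varepsilon<1/k$, define $\varphi_\varepsilon:\PP^1_\CC\to\PP^2_\CC$ by
$$\varphi_\varepsilon(u:v)=\Big(\prod_{j=1}^k(v-j\varepsilon u)\;:\;u^k\;:\;(v-u)^k\Big),$$
and let $\Gamma_\varepsilon=\varphi_\varepsilon(\PP^1_\RR)$. The last two coordinates have no common zero, so $\varphi_\varepsilon$ is defined everywhere and converges uniformly to $\varphi_0$ as $\varepsilon\to0$.

Let $\varepsilon>0$. The image of $\varphi_\varepsilon$ meets the line $X_0=0$ in the $k$ distinct points $(0:1:(j\varepsilon-1)^k)$, all of which lie in $\Gamma_\varepsilon$. Hence the image has degree $k$, and $\varphi_\varepsilon$ is birational onto it. The image is invariant under conjugation, so it has a real equation $b$ of degree $k$. This form satisfies property 1.

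Put $\Gamma=\Gamma_\varepsilon$, and let $E$ be the set of remaining real zeros of $b$. A point of $E$ has a non-real preimage, and the conjugate is a second preimage. So $E$ is finite, by birationality. It remains to find $\binom{k-1}{2}$ points in $E$ when $\varepsilon$ is small.

Write $\zeta=u/v$, so that $\varphi_0(\zeta)=(1:\zeta^k:(1-\zeta)^k)$. Take integers $i,j\geq1$ with $i+j\leq k-1$. Let $\zeta_{ij}$ be the point of the upper half plane with
$$\arg\zeta_{ij}=\pi i/k,\qquad \arg(1-\zeta_{ij})=-\pi j/k.$$
It is the apex of the triangle over $[0,1]$ with base angles $\pi i/k$ and $\pi j/k$. The point $p_{ij}=\varphi_0(\zeta_{ij})$ is real.

For a real point $(X_0:X_1:X_2)$, write $r_n=|X_n|^{1/k}$. At $p_{ij}$, the numbers $r_0,r_1,r_2$ are proportional to the side lengths $1$, $|\zeta_{ij}|$, $|1-\zeta_{ij}|$ of the triangle. Hence the $\binom{k-1}{2}$ points $p_{ij}$ are distinct, and they satisfy strict triangle inequalities. On $\Gamma_0$, one of $r_0,r_1,r_2$ is the sum of the other two. So no $p_{ij}$ lies on $\Gamma_0$.

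The map $\zeta\mapsto(\arg\zeta,\arg(1-\zeta))$ is a local diffeomorphism on the upper half plane. By the implicit function theorem, for small $\varepsilon$ there is a point $\zeta_{ij}(\varepsilon)$ near $\zeta_{ij}$ whose image under $\varphi_\varepsilon$ has the same arguments of $X_1/X_0$ and $X_2/X_0$ as $p_{ij}$. This image $p_{ij}(\varepsilon)$ is real and tends to $p_{ij}$. For small $\varepsilon$, the points $p_{ij}(\varepsilon)$ are distinct and lie outside $\Gamma_\varepsilon$, so they belong to $E$.
\end{proof}

The points of $E$ are isolated real zeros of $b$. Property 1 implies that the coefficient of $X_2^k$ in $b$ is non-zero. It also has the following consequence.

\begin{lemma}\label{lem:split}
Fix a real number $\lambda_0\neq0$. For all real $(\eta,\lambda)$ sufficiently close to $(0,\lambda_0)$, the polynomial $b(\eta,\lambda,y)$ has $k$ distinct real roots $y$, and the corresponding points $(\eta:\lambda:y)$ lie in $\Gamma$.
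\end{lemma}

\begin{proof}
The polynomial $b(0,\lambda_0,y)$ has degree $k$ and $k$ simple real roots, and these persist under small real perturbations. The corresponding points are close to the line $X_0=0$, so they avoid the finite set $E$.
\end{proof}

\subsection{Separating the isolated points}\label{sec:separate}

\begin{proposition}\label{prop:separate}
For each $\theta>0$ there is an integer $M\geq1$ such that the following holds for all sufficiently large $k$. One can choose the form $b$ in Proposition~\ref{prop:curve} and a real form $w$ of degree $6M$ so that $w<0$ on $\Gamma$ and $w>0$ at no fewer than $(1-\theta)k^2/2$ points of $E$.
\end{proposition}

\noindent The degree of $w$ is even, so its sign at a point of $\PP^2_\RR$ is well defined.

\begin{proof}
We keep the notation of the previous proof. Choose $0<\gamma<1/3$ with $(1-3\gamma)^2>1-\theta$. Call $(i,j)$ \emph{good} if $i$, $j$ and $k-i-j$ are all at least $\gamma k$. The number of good pairs is asymptotic to $(1-3\gamma)^2k^2/2$, so it exceeds $(1-\theta)k^2/2$ for large $k$.

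The triangle of a good pair has all angles at least $\pi\gamma$. Such triangles form a compact family up to similarity. Hence there is $\sigma<1$, depending only on $\gamma$, such that each side is at most $\sigma$ times the sum of the other two. Choose $M$ with $(M+1)\sigma^M\leq1/4$. Define
$$D_0=\sum_{n=0}^M\binom Mn^{2k}X_1^{2n}X_2^{2(M-n)},\qquad \rho_0=\frac{X_0^{2M}}{D_0},$$
and define $D_1,\rho_1,D_2,\rho_2$ by permuting the variables cyclically. Then
$$w=D_0D_1D_2\,\big(1-2\rho_0-2\rho_1-2\rho_2\big)$$
is a form of degree $6M$. The forms $D_0,D_1,D_2$ are positive at real points with at most one zero coordinate. This includes the points of $\Gamma_0$ and the points $p_{ij}$.

At a real point, $D_0$ is the sum of the $2k$-th powers of the $M+1$ terms in the binomial expansion of $(r_1+r_2)^M$. It lies between the $2k$-th power of their average and the $2k$-th power of their sum. Since $X_0^{2M}=r_0^{2kM}$, we obtain
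$$\Big(\frac{r_0}{r_1+r_2}\Big)^{2kM}\;\leq\;\rho_0\;\leq\;(M+1)^{2k}\Big(\frac{r_0}{r_1+r_2}\Big)^{2kM},$$
and likewise for $\rho_1$ and $\rho_2$. At each point of $\Gamma_0$, some $\rho_n$ is at least one, so $w<0$. At $p_{ij}$ with $(i,j)$ good, each $\rho_n$ is at most $4^{-2k}<1/6$, so $w>0$. By compactness, for small $\varepsilon$ we still have $w<0$ on $\Gamma_\varepsilon$ and $w>0$ at $p_{ij}(\varepsilon)$ for all good pairs.
\end{proof}

\section{From plane curves to four or more variables}\label{sec:fiber}

We now take fiber products of copies of the plane curve. The copies are placed so that, above an isolated point of one copy, the other copies have $k$ real points each.

\subsection{Isolated zeros}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let $m=\ell-s$. We use variables $t=(t_1,\ldots,t_s)$ and $y_1,\ldots,y_m$. Define affine linear functions
$$\lambda_i(t)=t_1+t_2\,i+\cdots+t_s\,i^{s-1}+i^s,\qquad i=1,\ldots,m.$$
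They are the values at $1,\ldots,m$ of a monic polynomial of degree $s$. So, for each subset $T\subseteq\{1,\ldots,m\}$ of size $s$, the functions $\lambda_i$ with $i\in T$ are affine coordinates on $\RR^s$. They have a unique common zero $t_T$, and $\lambda_j(t_T)\neq0$ for $j\notin T$.

Take $b$ and $E$ from Proposition~\ref{prop:curve}. For small $\eta>0$, consider the equations
\begin{equation}\label{eq:isolated}
b\big(\eta,\lambda_i(t),y_i\big)=0,\qquad i=1,\ldots,m.
\end{equation}
They have degree at most $k$. Choose a subset $T$ of size $s$ and, for each $i\in T$, a point $(1:\alpha_i:\beta_i)\in E$. The conditions
$$\lambda_i(t)=\eta\alpha_i,\qquad y_i=\eta\beta_i,\qquad i\in T,$$
determine $t$ and solve the equations indexed by $T$. As $\eta\to0$, the point $t$ tends to $t_T$. For $j\notin T$, the $j$-th equation therefore has $k$ distinct real solutions $y_j$, by Lemma~\ref{lem:split}. There are finitely many choices, so one value of $\eta$ works for all of them. We obtain at least
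$$\binom ms\binom{k-1}2^sk^{m-s}$$
real solutions. They are distinct, because the points $t_T$ are distinct.

Each of these solutions is isolated. Indeed, the points of $E$ are isolated real zeros of $b$. So a nearby real solution of~\eqref{eq:isolated} has the same values of $\lambda_i(t)$ for $i\in T$, and hence the same $t$. For fixed $t$, the system has finitely many solutions.
\end{proof}

\subsection{Finite zero sets}

The system~\eqref{eq:isolated} also has real solutions that are not isolated. For $s=1$, we remove them using one more variable. The new equation keeps most of the isolated solutions and creates further ones.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $m=\ell-2$. Fix $\theta>0$, take $M$ from Proposition~\ref{prop:separate}, and let $k$ be large. Take $b,\Gamma,E,w$ as in that proposition. Put
$$d=\lfloor k/2\rfloor,\qquad e=d-3Mm\geq1.$$
We use coordinates $(t_0:t_1:y_1:\cdots:y_m:z)$ on $\PP^\ell_\RR$. For $\eta>0$, let
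$$\pi_i=(\eta t_0,\;t_1-it_0,\;y_i),\qquad i=1,\ldots,m,$$
and define the forms
$$W=(-1)^{m-1}\prod_{i=1}^mw(\pi_i),\qquad U=\prod_{j=1}^d(z-jt_0),\qquad Q=\prod_{j=1}^e(t_1+jt_0).$$
For $\kappa>0$, consider the system
\begin{equation}\label{eq:finite}
b(\pi_1)=\cdots=b(\pi_m)=0,\qquad U^2=\kappa\,WQ^2.
\end{equation}
The last equation is homogeneous of degree $2d=6Mm+2e\leq k$.

We first show that~\eqref{eq:finite} has finitely many solutions in $\PP^\ell_\RR$. Up to non-zero constants, the equations are monic in $y_1,\ldots,y_m$ and $z$, respectively. If $t_0=t_1=0$, they force all coordinates to vanish. So every solution has a well-defined image $(t_0:t_1)\in\PP^1_\RR$, and each image arises from finitely many solutions. If all the $\pi_i$ lie in $\Gamma$, then $W<0$, and the last equation forces $Q=0$. This leaves finitely many values of $(t_0:t_1)$. Otherwise some $\pi_i$ lies in the finite set $E$. Since $\pi_i$ determines $(t_0:t_1)$, there are again finitely many values.

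We now count solutions with $t_0=1$. We choose $\eta$ small, and then $\kappa$ small.

Take $i\in\{1,\ldots,m\}$ and a point $(1:\alpha:\beta)\in E$ at which $w>0$. Set $t_1=i+\eta\alpha$ and $y_i=\eta\beta$. For each $j\neq i$, Lemma~\ref{lem:split} gives $k$ real values of $y_j$ with $\pi_j\in\Gamma$. At the resulting points, exactly $m-1$ of the factors $w(\pi_j)$ are negative and the remaining one is positive, so $W>0$. Also $Q\neq0$, since $t_1>0$. The polynomial $U(z)$ has $d$ simple real roots. Hence, for small $\kappa$, the two equations $U=\pm\sqrt{\kappa WQ^2}$ have $2d$ distinct real solutions $z$ in total. This gives at least
$$m\cdot(1-\theta)\frac{k^2}{2}\cdot k^{m-1}\cdot2d$$
distinct solutions with $t_1>0$.

Next take $t_1\in\{-1,\ldots,-e\}$, so that $Q=0$. Each $y_i$ has $k$ real values, by Lemma~\ref{lem:split}, and $z$ has $d$ real values. This gives $e\,k^m d$ further solutions.

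As $k\to\infty$, both $d$ and $e$ are asymptotic to $k/2$. Therefore
$$\liminf_{k\to\infty}\frac{F(\ell,k)}{k^\ell}\geq(1-\theta)\frac m2+\frac14.$$
Letting $\theta\to0$ gives the bound $(2\ell-3)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement 1 implies statement 2, by~\eqref{eq:known}. Statement 2 implies statement 3, by part 2 of Theorem~\ref{thm:lower}, since $(2\ell-3)/4>1$ for $\ell\geq4$. Adding a new variable $x$ and the equation $(x-1)\cdots(x-k)=0$ shows that $kN(\ell,k)\leq N(\ell+1,k)$. Hence Theorem~\ref{thm:three} and~\eqref{eq:known} show that statement 3 implies statement 1.
\end{proof}

\section{Systems of quadrics}\label{sec:quadrics}

The curves of Section~\ref{sec:plane} have no isolated points in degree two, so quadrics need their own construction. We give it here, and then extend it to all even degrees.

\subsection{Quadrics with many real zeros}

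\begin{proposition}\label{prop:quadrics}
Let $m\geq3$ and $L_i=t_1\cos(2\pi i/m)+t_2\sin(2\pi i/m)$. The quadrics
$$t_1^2+t_2^2=t_0^2,\qquad y_i^2=(t_0-L_i)\big(\cos(\pi/m)\,t_0-L_i\big),\quad i=1,\ldots,m,$$
have exactly $3m\cdot2^{m-2}$ common zeros in $\PP^{m+2}_\RR$.
\end{proposition}

\begin{proof}
If $t_0=0$, then all coordinates vanish. So we can take $(t_0,t_1,t_2)=(1,\cos\psi,\sin\psi)$, and then $L_i=\cos(\psi-2\pi i/m)$. Let $C_i$ be the closed arc of the circle with midpoint $2\pi i/m$ and length $2\pi/m$. The right-hand side of the $i$-th equation is zero at the midpoint and endpoints of $C_i$. It is negative on the rest of $C_i$, and positive outside $C_i$.

The arcs $C_i$ cover the circle and overlap only at their endpoints. Hence real solutions lie only over the $m$ midpoints and the $m$ endpoints. At a midpoint, exactly one right-hand side vanishes and the others are positive, which gives $2^{m-1}$ solutions. At an endpoint, exactly two vanish and the others are positive, which gives $2^{m-2}$ solutions.
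\end{proof}

\noindent Example~\ref{ex:288} is the case $m=6$.

\begin{lemma}\label{lem:operations}
We have $F(\ell,jk)\geq j^\ell F(\ell,k)$ and $F(\ell+\ell',k)\geq F(\ell,k)F(\ell',k)$.
\end{lemma}

\begin{proof}
Let $Z\subset\PP^\ell_\RR$ be a finite zero set of forms of degree at most $k$. Choose coordinates so that $Z$ lies in the cube $(-1,1)^\ell$ of the chart $x_0=1$. The Chebyshev polynomial $T_j$ takes each value in $(-1,1)$ at exactly $j$ real points. The substitution $x_0\mapsto x_0^j$, $x_i\mapsto x_0^jT_j(x_i/x_0)$ defines a self-map of $\PP^\ell_\RR$ that sends the hyperplane $x_0=0$ into itself. The preimage of $Z$ has $j^\ell|Z|$ points, and it is the zero set of forms of degree at most $jk$.

For the second inequality, take two systems that have no real zeros on $x_0=0$. Write them in variables that are disjoint apart from $x_0$. The combined system has no real zeros on $x_0=0$. Its zero set in the chart $x_0=1$ is the product of the two zero sets.
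\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 3]
Proposition~\ref{prop:quadrics} with $m=\ell-2$ gives the case $k=2$. The first inequality of Lemma~\ref{lem:operations} extends it to all even $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $k\geq3$ and $\nu=\binom{k-1}2/k^2$. The sums $G_\ell=\sum_{s\geq0}\binom{\ell-s}s\nu^s$, taken over $s\leq\ell/2$, satisfy $G_0=G_1=1$ and $G_\ell=G_{\ell-1}+\nu G_{\ell-2}$. By induction, $G_\ell\geq\xi^{\ell-1}$, where $\xi>1$ solves $\xi^2=\xi+\nu$. The sum $G_\ell$ has at most $\ell$ terms. Each is at most $N(\ell,k)/k^\ell$, by~\eqref{eq:known} and part 1 of Theorem~\ref{thm:lower}. The first bound follows, since $k\xi=(k+\sqrt{3k^2-6k+4})/2$.

For even $k$, part 3 of Theorem~\ref{thm:lower} gives $F(8,k)\geq\frac98k^8$. The second bound now follows from Lemma~\ref{lem:operations} and~\eqref{eq:known}. It shows that the conjecture fails for $k=2$ and $\ell\geq8$. For $k\geq3$ we have $\nu\geq1/9$, so the term $s=1$ gives $N(\ell,k)\geq(\ell-1)k^\ell/9$. This exceeds $k^\ell$ when $\ell\geq11$.
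\end{proof}

\subsection{A consequence for identifiability}

Wang and Seigal show that a real $I\times J$ mixing matrix is identifiable in independent component analysis if and only if two conditions hold. Its columns $\mathbf a_1,\ldots,\mathbf a_J$ must be pairwise non-collinear, and the span of the matrices $\mathbf a_j\mathbf a_j^{\mathsf T}$ must contain no other real rank one matrix, up to scale~\cite[Theorem 1.5 and Section 2.2]{WS}. They prove that the complex analogue forces $J\leq2^{I-1}$, and leave the real case open~\cite[Section 6.1]{WS}.

\begin{corollary}
For $2\leq I\leq4$, every identifiable real $I\times J$ mixing matrix has $J\leq2^{I-1}$. For every $I\geq9$, there is one with $J>2^{I-1}$.
\end{corollary}

\begin{proof}
The matrix $\mathbf v\mathbf v^{\mathsf T}$ lies in the span of the $\mathbf a_j\mathbf a_j^{\mathsf T}$ if and only if every quadric that vanishes at the columns vanishes at $\mathbf v$. So a matrix is identifiable if and only if its columns are distinct points of $\PP^{I-1}_\RR$ that form the whole real zero set of a family of quadrics. The largest possible $J$ is therefore $F(I-1,2)$. Now apply Theorem~\ref{thm:main} and part 3 of Theorem~\ref{thm:lower}.
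\end{proof}

\section{Conclusion}

The grid maximizes the number of isolated real zeros in up to three variables. From four variables on, it is not optimal in large degree, even among finite zero sets. The extra zeros are real singular points of positive-dimensional complex varieties, which B\'ezout's theorem does not count.

Our results do not give the exact values of $N(\ell,k)$ or $F(\ell,k)$ in the range where the conjecture fails. The following questions remain.
\begin{itemize}
\item Is $N(4,k)$ asymptotic to $\frac32k^4$? This is the leading term of our lower bound.
\item For fixed $k$, what is the growth rate of $N(\ell,k)$ in $\ell$? For large $k$, its base lies between about $1.366\,k$ and $2k-1$.
\item Does the bound $2^\ell$ hold for quadrics when $4\leq\ell\leq7$?
\item Is $F(\ell,3)>3^\ell$ for some $\ell$? Our finite zero sets need $k$ to be even or large.
\end{itemize}

\begin{thebibliography}{BDIM19}

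\bibitem[BB16]{BB}
S.~Barone and S.~Basu.
On a real analog of Bezout inequality and the number of connected components of sign conditions.
\emph{Proc. Lond. Math. Soc.} 112 (2016), 115--145.

\bibitem[BDIM19]{BDIM}
E.~Brugall\'e, A.~Degtyarev, I.~Itenberg and F.~Mangolte.
Real algebraic curves with large finite number of real points.
\emph{Eur. J. Math.} 5 (2019), 686--711.

\bibitem[CLR80]{CLR}
M.-D.~Choi, T.~Y.~Lam and B.~Reznick.
Real zeros of positive semidefinite forms. I.
\emph{Math. Z.} 171 (1980), 1--26.

\bibitem[Ful98]{Fulton}
W.~Fulton.
\emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem[KO06]{KO}
R.~Kenyon and A.~Okounkov.
Planar dimers and Harnack curves.
\emph{Duke Math. J.} 131 (2006), 499--524.

\bibitem[LVZ06]{LVZ}
A.~Leykin, J.~Verschelde and A.~Zhao.
Newton's method with deflation for isolated singularities of polynomial systems.
\emph{Theoret. Comput. Sci.} 359 (2006), 111--122.

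\bibitem[Mil64]{Milnor}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem[Pur08]{Purbhoo}
K.~Purbhoo.
A Nullstellensatz for amoebas.
\emph{Duke Math. J.} 141 (2008), 407--445.

\bibitem[RSW24]{RSW}
K.~Ranestad, A.~Seigal and K.~Wang.
A real generalized trisecant trichotomy.
arXiv:2409.01356.

\bibitem[Sha15]{Shapiro}
B.~Shapiro.
Problems around polynomials: the good, the bad and the ugly\ldots
\emph{Arnold Math. J.} 1 (2015), 91--99. arXiv:1503.05295.

\bibitem[WS24]{WS}
K.~Wang and A.~Seigal.
Identifiability of overcomplete independent component analysis.
arXiv:2401.14709.

\end{thebibliography}

\end{document}
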